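# Exponential Growth of the Correlation Resonance in the Two-Body Random Interaction Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strength of a one-body transition between compound states consists of a diagonal part, which would remain if the eigenvector components were independent, and a correlation part. Earlier estimates put the enhancement due to correlations at a factor of 2, or at a factor of order $\sqrt n$ for $n$ particles. We prove that in the Two-Body Random Interaction Model at fixed filling and any fixed coupling, the enhancement is exponential in $n$ at every energy density away from the centre of the spectrum. For all but an exponentially small fraction of these eigenstates, the true strength distribution and its diagonal part have exponentially small overlap. The exponent is calculated at weak coupling, and for arbitrary coupling near the centre. Square-root growth is recovered at the centre itself.

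## 1 Introduction

Compound states of nuclei and complex atoms contain too many components to be calculated one by one. Their transition strengths are therefore treated statistically. The usual first step is to regard the components as independent, which leaves only a diagonal sum $S_d$ of products of squared components [1,2].

Flambaum, Gribakin and Izrailev [1] found that a two-body interaction, even a random one, produces an additional correlation term $S_c$. For $n$ fermions in $m$ orbitals their perturbative argument gave $(S_d+S_c)/S_d\simeq 2m/[n(m-n)]$ in the tails of the distribution. Near the maximum they predicted an enhancement, the "correlation resonance". Averaged over an interval of the order of the spreading width, it was estimated to approach a limiting value of 2.

A second estimate comes from statistical spectroscopy [3]. Kota and Sahu [4] described the strength by a bivariate Gaussian with correlation coefficient $\zeta$. They obtained a peak enhancement $(1-\zeta)^{-1/2}$, which is of order $\sqrt n$ and has no dependence on energy. Bivariate $t$ and $q$-normal forms were introduced later [5,6]. These approaches rest on assumed shapes or on low moments. Corrections to the picture of independent components have also been studied in connection with eigenstate thermalization [7–9]. To our knowledge, none of these works determines the size of $S_c/S_d$ at a finite energy density.

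In this paper we show that the enhancement at such energies is exponentially large, and the suppression in the far tail exponentially strong. The reason is that a compound state has an extensive interaction energy. A one-body operator cannot release this energy, whereas the diagonal approximation does. We prove this without assuming any line shape or any ergodic property of the eigenstates.

Several of our tools have counterparts in rigorous work on the Sachdev–Ye–Kitaev model: a cluster expansion of disorder averages [10], moment bounds for nested commutators [11], and Gaussian concentration [12]. The use of commutators to limit energy transfer follows [13]. We derive the versions needed here, which involve a one-body term and individual basis states.

Section 2 defines the model and states the results. Section 3 bounds the energy transfer, and Sec. 4 treats the strength functions of the basis states. Exponential growth is proved in Sec. 5, and the height of the resonance is calculated in Sec. 6.

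## 2 Diagonal and correlation parts of the transition strength

For a pair of orbitals $A=\{\alpha<\beta\}$ put $b_A=a_\beta a_\alpha$. An interaction term is an unordered pair $\tau=\{A,B\}$. Its operator is $\Psi_\tau=b_A^\dagger b_B+b_B^\dagger b_A$ if $A\ne B$, and $b_A^\dagger b_A$ if $A=B$. The Hamiltonian is

$$H=H_0+\hat V=\sum_\alpha\epsilon_\alpha\hat n_\alpha+V\sum_\tau g_\tau\Psi_\tau,\qquad V^2=\frac{J^2}{m^3},\tag{1}$$

with independent standard Gaussian $g_\tau$. Note that $\|\Psi_\tau\|\le1$ and that each orbital belongs to at most $m^3/2$ terms.

We choose the unit and origin of energy so that $0\le\epsilon_\alpha\le1$ and $0<J\le1$. Otherwise the $\epsilon_\alpha$ are arbitrary. We let $m\to\infty$ at fixed $J$, with the filling $\nu=n/m$ in a fixed interval $[\nu_0,1-\nu_0]$, $\nu_0>0$. The spectrum of [1], with a fixed ratio of $V$ to the orbital spacing, is included: it corresponds to $J=1$ and $\epsilon_\alpha=O(m^{-1/2})$. The r.m.s. spreading width is, to leading order, given by

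$$\Gamma^2=V^2\binom n2\binom{m-n}2\simeq\tfrac14J^2\nu^2(1-\nu)^2m .\tag{2}$$

The symbol $\mathbb E$ denotes the average over the $g_\tau$. Positive constants $c,C$ are independent of $m$ and may change from line to line.

The $N=\binom mn$ basis states $|i\rangle$ have unperturbed energies $E_i$. The eigenstates $|p\rangle=\sum_iC_i^{(p)}|i\rangle$ are real and are numbered by increasing energy $E^{(p)}$. For $\rho=a_\alpha^\dagger a_\beta$ with $\alpha\neq\beta$, define

$$M_{pq}=\langle p|\rho|q\rangle,\qquad S_d^{(pq)}={\sum_i}'\,|C_i^{(p)}|^2|C_{i'}^{(q)}|^2,\qquad S_c^{(pq)}=M_{pq}^2-S_d^{(pq)}.\tag{3}$$

The primed sum runs over states with $\alpha$ occupied and $\beta$ empty, and $|i'\rangle=\pm\rho^\dagger|i\rangle$. We write $\omega=E^{(q)}-E^{(p)}$. The two distributions have the same total weight,

$$\sum_qM_{pq}^2=\sum_qS_d^{(pq)}=\langle p|\hat n_\alpha(1-\hat n_\beta)|p\rangle\equiv Q_p\le1 .\tag{4}$$

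The sum of $Q_p$ over all $\alpha\ne\beta$ is $n(m-n)$. Hence, in any state, at least a fraction $\nu(1-\nu)/2$ of the pairs $\alpha,\beta$ have $Q_p\ge\nu(1-\nu)/2$.

**Result 1.** *Fix $J$, $\nu_0$ and $\eta>0$. There are $\delta,c,C>0$ such that for large $m$ the following holds with probability at least $1-e^{-m/2}$. For every $K\le Ne^{-\eta m}$, all but at most $Ke^{-cm}$ of the states $p\le K$ satisfy, for all $\alpha\ne\beta$ and $x>0$,*

$$\sum_{q:\,|\omega|>x}M_{pq}^2\le\frac C{x^2},\qquad \sum_{q:\,|\omega|>\delta m}M_{pq}^2\le e^{-cm},\tag{5}$$

$$\sum_{q:\,\omega\le\delta m}S_d^{(pq)}\le e^{-cm}.\tag{6}$$

*For the ensemble averages at fixed level numbers, and the same $K$,*

$$\frac1K\sum_{p\le K}\sum_q\min\{\mathbb E M_{pq}^2,\ \mathbb E S_d^{(pq)}\}\le e^{-cm}.\tag{7}$$

The condition on $K$ leaves out only states whose entropy per orbital is within $\eta$ of the maximum. The upper half of the spectrum is covered by replacing $H$ with $n-H$.

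To see what Eqs. (5) and (6) mean, take a transition with $Q_p$ bounded below and any $x$ between a large constant and $\delta m$. For example, $x$ may be $\Gamma$. Then

$$\frac{\sum_{|\omega|\le x}(S_d+S_c)}{\sum_{|\omega|\le x}S_d}\ge\frac{Q_p}2\,e^{cm},\qquad \frac{\sum_{|\omega|>\delta m}(S_d+S_c)}{\sum_{|\omega|>\delta m}S_d}\le\frac2{Q_p}\,e^{-cm}.\tag{8}$$

There is also a statement about single matrix elements: those with $M_{pq}^2\le e^{cm/2}S_d^{(pq)}$ carry a total strength of at most $2e^{-cm/2}$. Growth faster than exponential is impossible, since the Cauchy–Schwarz inequality gives $M_{pq}^2\le NS_d^{(pq)}$.

To give the exponent, fix $\alpha\neq\beta$, let $W=[E-m^{3/4},E+m^{3/4}]$, and put

$$\mathcal R(E)=\frac{\mathbb E\sum_{p,q\in W}M_{pq}^2}{\mathbb E\sum_{p,q\in W}S_d^{(pq)}},\tag{9}$$

where $p\in W$ means $E^{(p)}\in W$. Let $f^\theta_\gamma=(1+e^{\theta\epsilon_\gamma-\mu})^{-1}$ be the Fermi–Dirac occupancies at inverse temperature $\theta$, with $\mu$ fixed by $\sum_\gamma f^\theta_\gamma=n$. For any occupancies $f$ and pairs $A,B$ we write

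$$f_A=\prod_{\gamma\in A}f_\gamma,\qquad \bar f_B=\prod_{\gamma\in B}(1-f_\gamma),\qquad \Delta=\sum_{\gamma\in B}\epsilon_\gamma-\sum_{\gamma\in A}\epsilon_\gamma .$$

**Result 2.** *(a) Let the variance of the numbers $\epsilon_\gamma$ be bounded away from zero. Fix $\theta\ne0$, and put $f=f^\theta$ and $E=\sum_\gamma\epsilon_\gamma f_\gamma$. For all sufficiently small $J$,*

$$\ln\mathcal R(E)=V^2\sum_{A\cap B=\emptyset}f_A\bar f_B\left(\frac{1-e^{-\theta\Delta/2}}{\Delta}\right)^2+O(mJ^4)+o(m).\tag{10}$$

*The sum is over ordered pairs $(A,B)$, and the first term is of order $mJ^2$.*

*(b) Let $J$ and the $\epsilon_\gamma$ be arbitrary, and let $\bar\epsilon$ be the mean orbital energy. Put $\sigma^2=\nu(1-\nu)\sum_\gamma(\epsilon_\gamma-\bar\epsilon)^2$. If $E=n\bar\epsilon+xm$ with $x\ne0$ fixed and sufficiently small, then*

$$\ln\mathcal R(E)=\frac{\Gamma^2\,(E-n\bar\epsilon)^2}{2(\sigma^2+\Gamma^2)(2\sigma^2+\Gamma^2)}+O(m|x|^3)+o(m).\tag{11}$$

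The constants in the $O$ terms are independent of $J$ in (a) and of $x$ in (b). The terms $o(m)$ refer to $m\to\infty$ with these parameters fixed.

The last statement concerns the sum over all initial states, which is dominated by the centre of the spectrum.

**Result 3.** *For any resolution $w\ge\ln m$,*

$$\frac{\mathbb E\sum_{p,q}e^{-\omega^2/2w^2}M_{pq}^2}{\mathbb E\sum_{p,q}e^{-\omega^2/2w^2}S_d^{(pq)}}=(1+o(1))\sqrt{1+\frac{2\Gamma^2}{w^2}} .\tag{12}$$

This agrees with the $\sqrt n$ scaling proposed in [4], and gives a bounded factor when $w\sim\Gamma$.

## 3 Energy transfer in one-body transitions

Let $\bar E^{(p)}$ be the median of $E^{(p)}$. We need four estimates. For large $m$, each of them fails with probability at most $e^{-m}$. In (ii) and (iii), $\delta>0$ is arbitrary and $c$ depends on it.

(i) $\|[H,O]\|\le C$ for every operator $O$ with $\|O\|\le1$ built from the creation and annihilation operators of at most four orbitals.

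(ii) $\sum_{q:|\omega|\ge\delta m}M_{pq}^2\le e^{-cm}$ for all $p,\alpha,\beta$.

(iii) $\sum_{q:|E^{(q)}-E_i|\ge\delta m}|C_i^{(q)}|^2\le e^{-cm}$ for all $i$.

(iv) $|E^{(p)}-\bar E^{(p)}|\le2\sqrt m$ for all $p$.

For (i) and (ii) we work in the full Fock space, of dimension $2^m$. We use repeatedly that even operators commute with operators on other orbitals.

*Proof of (i).* By the Leibniz rule it suffices to bound $X=[\hat V,a_\alpha]=V\sum_\tau g_\tau X_\tau$. There are at most $m^3$ nonzero $X_\tau$. Each is odd, has norm at most 2, and involves at most three orbitals. Any given orbital occurs in $O(m^2)$ of them. This includes $\alpha$ itself, which survives the commutator only when $\alpha\in A\cap B$.

Let $G_{\tau\tau'}=1$ if $X_\tau$ and $X_{\tau'}$ share an orbital, and let $G_{\tau\tau'}=0$ otherwise. In the second case $X_\tau$ and $X_{\tau'}^\dagger$ anticommute. Put $Y=XX^\dagger+X^\dagger X$. Since Gaussian moments are nonnegative,

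$$\mathbb E\,\mathrm{Tr}\,Y^m\le2^m(8V^2)^m\,\mathbb E\,(g^TGg)^m .$$

Each Wick pairing in the last average gives a product of traces of powers of $G$, one for each cycle. These obey $\mathrm{Tr}\,G^l\le m(Cm^2)^l$. The sum of $m^{\text{number of cycles}}$ over all pairings is $m(m+2)\cdots(3m-2)\le(3m)^m$. Thus $\mathbb E\,\mathrm{Tr}\,Y^m\le2^mC^m$. Markov's inequality gives $\|X\|^2\le\|Y\|\le e^2C$, except with probability $2^me^{-2m}$. A union bound over $\alpha$ completes the proof.

*Proof of (ii).* Let $X=[H,[H,\dots[H,\rho^\dagger]]]$ with $k=\lfloor\kappa m\rfloor$ commutators, where $\kappa$ is small. Expand $X$ into words in $H_0$ and the $\Psi_\tau$. A word vanishes unless each $\tau$ shares an orbital with $\rho$ or with an earlier term. A nonzero word therefore involves at most $2+3k\le5k$ orbitals. A commutator with $H_0$ increases the norm by a factor of at most $5k$, and one with $\Psi_\tau$ by at most 2.

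The average $\mathbb E\,\mathrm{Tr}(X^\dagger X)^s$ contains $2s$ words and $2sk$ positions. Choose $2l$ positions for the interaction, and one of the at most $(2sk)^l$ Wick pairings. Go through the words one at a time, starting from the innermost commutator. At the first position of each pair there are at most $5km^3/2$ admissible terms. The pair thus contributes at most $4V^2\cdot5km^3/2\le10k$. Hence

$$2^{-m}\,\mathbb E\,\mathrm{Tr}(X^\dagger X)^s\le\sum_l\binom{2sk}{2l}(20sk^2)^l(5k)^{2sk-2l}\le(10k\sqrt s)^{2sk}.$$

Take $s=\lceil m/k\rceil\le2m/k$. Markov's inequality gives $\|X\|\le(41\sqrt{mk})^k$, except with probability $2^me^{-2m}$. Choose $\kappa$ so that $41\sqrt\kappa\le\delta/e$. Since $\sum_q\omega^{2k}M_{pq}^2=\|X|p\rangle\|^2$, the sum in (ii) is at most $e^{-2k}$. A union bound covers all $\alpha,\beta$.

*Proof of (iv).* Write $\hat V=\sum_{A,B}V_{AB}b_A^\dagger b_B$, and sum over one orbital of $B$ using $\|\sum_\gamma v_\gamma a_\gamma\|=(\sum_\gamma|v_\gamma|^2)^{1/2}$. The Cauchy–Schwarz inequality in the other three indices gives

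$$\|\hat V\|\le(m^3/2)^{1/2}\Big(\sum_{A,B}V_{AB}^2\Big)^{1/2}\le\Big(\sum_\tau g_\tau^2\Big)^{1/2}.$$

Every eigenvalue is therefore a 1-Lipschitz function of $g$. Such a function deviates from its median by at least $x$ with probability at most $e^{-x^2/2}$. The same bound holds for an excess of $x$ over its mean [14]. Take $x=2\sqrt m$ and sum over $p$.

*Proof of (iii).* Again let $k=\lfloor\kappa m\rfloor$. Let $\Pi$ project on the basis states that differ from $i$ in at most $4k$ occupation numbers. Its rank is $d\le e^{mh(4\kappa)}$, where $h(f)=-f\ln f-(1-f)\ln(1-f)$. We have

$$(H-E_i)^k|i\rangle=[\Pi(H-E_i)\Pi]^k|i\rangle,\qquad \|\Pi(H_0-E_i)\|\le4k .$$

For Hermitian $d\times d$ matrices $T_\tau$ one has $\mathbb E\|\sum_\tau g_\tau T_\tau\|\le(2\|\sum_\tau T_\tau^2\|\ln2d)^{1/2}$ [15]. For $T_\tau=V\Pi\Psi_\tau\Pi$, the norm of $\sum_\tau T_\tau^2$ is at most $V^2m^4\le m$. Also, $\|\Pi\hat V\Pi\|$ is 1-Lipschitz in $g$. Thus, except with probability $e^{-2m}$ for each $i$,

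$$\|\Pi(H-E_i)\Pi\|\le m\big(4\kappa+\sqrt{2h(4\kappa)}\big)+O(\sqrt m)\le\delta m/e$$

for small $\kappa$. The sum in (iii) is then at most $e^{-2k}$.

## 4 Strength functions of the basis states

The diagonal sum is a product of two strength functions. We therefore consider, for $r=1$ or $2$, the Laplace transform

$$Z(z_1,\dots,z_r)=\mathbb E\prod_{s=1}^r\langle i_s|e^{-z_s(H-E_{i_s})}|i_s\rangle .\tag{13}$$

Its exponent at second order in the interaction involves the function

$$\phi(z;f)=V^2\sum_{A\cap B=\emptyset}f_A\bar f_B\,\frac{e^{-z\Delta}-1+z\Delta}{\Delta^2}.\tag{14}$$

We write $\phi_i(z)$ when $f$ is the set of occupation numbers of $|i\rangle$. Primes on $\phi$ denote derivatives in $z$.

Let the $z_s$ be complex with $|z_s|\le t$, and suppose that $\lambda=Jte^{2t}\le1/60$. We show that $L=\ln Z$ is analytic and that

$$|L|\le m,\qquad L=\sum_s\phi_{i_s}(z_s)+O(m\lambda^4+\lambda^2),\tag{15}$$

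with an absolute constant. We also show that changing one occupation number in the $i_s$ changes $L$ by at most 2.

Allow $J$ to be complex, with $|\lambda|\le1/30$. Expand each factor of (13) in its Dyson series. Each interaction-picture operator $\Psi_\tau$ has norm at most $e^{2t}$. For a set $\mathcal A$ of terms, let $\xi(\mathcal A)$ be the averaged sum of all contributions in which exactly the terms of $\mathcal A$ occur. Each $g_\tau$ must occur an even number of times. With $y=r|V|te^{2t}$, this gives

$$|\xi(\mathcal A)|\le\big(\mathbb E\cosh yg-1\big)^{|\mathcal A|}\le y^{2|\mathcal A|}.$$

Call two terms adjacent if they share an orbital. Basis states are product states and the $g_\tau$ are independent, so $\xi$ factorizes over the connected components of $\mathcal A$.

Each term is adjacent to at most $D=2m^3$ others, and $Dy^2\le8|\lambda|^2$. In a graph of degree at most $D$, a given vertex lies in at most $(eD)^{l-1}$ connected sets of size $l$ [16]. Let $X(\mathcal A)$ be the set of orbitals in $\mathcal A$, so that $|X(\mathcal A)|\le4|\mathcal A|$. For every orbital $\gamma$,

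$$\sum_{\substack{\mathcal A\ \text{connected}\\ X(\mathcal A)\ni\gamma}}|\xi(\mathcal A)|\,2^{|X(\mathcal A)|}\le\sum_{l\ge1}(128e|\lambda|^2)^l\le1 .\tag{16}$$

We now use the standard induction for polymer systems [17]. Let $Z_\Lambda$ be (13) with only the terms inside a set $\Lambda$ of orbitals retained. For $\gamma\in\Lambda$,

$$Z_\Lambda=Z_{\Lambda\setminus\gamma}+\sum_{\substack{\mathcal A\ \text{connected}\\ \gamma\in X(\mathcal A)\subset\Lambda}}\xi(\mathcal A)\,Z_{\Lambda\setminus X(\mathcal A)} .$$

Suppose that $|Z_\Lambda/Z_{\Lambda\setminus\gamma}-1|\le1/2$ is known for all smaller sets. Then $|Z_{\Lambda\setminus X}/Z_{\Lambda\setminus\gamma}|\le2^{|X|-1}$, and Eq. (16) proves the same bound for $\Lambda$. Each orbital therefore changes the logarithm by less than 1, which gives analyticity and $|L|\le m$. Since $Z_{\Lambda\setminus\gamma}$ does not depend on the occupation of $\gamma$, the bound on changing one occupation number follows too.

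Finally, $L$ is analytic in $J^2$ and vanishes at $J=0$. By Cauchy's estimates it differs from its term linear in $J^2$ by $O(m\lambda^4)$ when $\lambda\le1/60$. In that linear term, disjoint pairs $A,B$ give $\sum_s\phi_{i_s}(z_s)$, because $\int_0^z(z-v)e^{-v\Delta}dv$ is the fraction in (14). They give no cross term between the two factors, since $\langle i|\Psi_\tau|i\rangle=0$ for them. The $O(m^3)$ terms with $A\cap B\neq\emptyset$ contribute $O(\lambda^2)$. This proves (15).

One consequence is a lower bound on the tail of the strength function. For each fixed small $u>0$, all large $m$ and all $i$,

$$\mathbb E\sum_{q:\,E^{(q)}\le E_i-um}|C_i^{(q)}|^2\ge e^{-C_1u^2m},\tag{17}$$

with $C_1$ independent of $u$. To see this, take $r=1$. Then $L(0)=L'(0)=0$ and $L''(0)\ge\Gamma^2$. Near zero, $L'''=O(m)$ by (15). Hence $cm\le L''\le Cm$ on a fixed interval, and $L'(t)=2um$ for some $0<t\le Cu$.

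Reweight the averaged distribution of $x=E^{(q)}-E_i$ by $e^{-tx-L(t)}$. The new distribution has mean $-2um$ and variance $O(m)$, so at least half of it lies in $[-3um,-um]$. The original weight of this interval is at least $\frac12e^{L(t)-3tum}$. Since $L(t)\ge0$, Eq. (17) follows.

## 5 Shift of the levels and separation of the two distributions

We first record a counting rule. Let $f_\gamma\in[c,1-c]$ with $\sum_\gamma f_\gamma=n$. Occupy the orbitals independently with these probabilities, and denote the average by $\langle\cdot\rangle_f$. Take finitely many functions $F(i)$, each changing by $O(1)$ when one occupation number is changed. Then

$$\#\{n\text{-particle states } i:\ |F(i)-\langle F\rangle_f|\le m^{2/3}\text{ for each }F\}\ge e^{\sum_\gamma h(f_\gamma)-O(m^{2/3})}.\tag{18}$$

Indeed, an integer mean of a sum of independent Bernoulli variables is also its mode [18]. The particle number thus equals $n$ with probability at least $1/(m+1)$. By the bounded-difference inequality [14], each condition in (18) fails with probability at most $2e^{-cm^{1/3}}$. We may include among the $F$ the logarithm of the probability of $i$, whose mean is $-\sum_\gamma h(f_\gamma)$. This proves (18).

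Let $N_0(x)$ be the number of basis states with $E_i\le x$. We claim that for a sufficiently small fixed $u$, and every $K\le Ne^{-\eta m}$,

$$K_0\equiv N_0\big(\bar E^{(K)}+um/2\big)\le Ke^{-u\eta m/8}.\tag{19}$$

In words, there are exponentially fewer basis states than eigenstates at these energies, even after an extensive upward shift. The evaluations of $S_d$ in [1,4] use a common level spacing for the two.

To prove (19), consider the mean number of eigenvalues not exceeding $\bar E^{(K)}-2\sqrt m$. By the concentration bound of Sec. 3 it is at most $K-1+Ne^{-2m}\le K$. The same number is a sum of strength functions over all $i$. Equation (17) therefore gives

$$N_0\big(\bar E^{(K)}+um-2\sqrt m\big)\le Ke^{C_1u^2m}.\tag{20}$$

Assume $K_0\ge1$, and let $f$ be the mean occupancies of the $K_0$ states. Subadditivity of entropy gives $\ln K_0\le\sum_\gamma h(f_\gamma)$. Put $\tilde f=(1-s)f+s\nu$ with $s=u/4$. Then $\sum_\gamma\tilde f_\gamma=n$ and

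$$\sum_\gamma\epsilon_\gamma\tilde f_\gamma\le\bar E^{(K)}+\tfrac34um,\qquad \sum_\gamma h(\tilde f_\gamma)\ge(1-s)\ln K_0+s\ln N .$$

The second inequality uses the concavity of $h$ and $\ln N\le mh(\nu)$. Apply (18) to $\tilde f$ with $F=E_i$, and compare with (20):

$$(1-s)\ln K_0+s\ln N\le\ln K+C_1u^2m+o(m).$$

Now insert $\ln N\ge\ln K+\eta m$ and take $u\le\eta/(16C_1)$. This gives (19).

We can now prove Result 1, working on the event where (i)–(iv) hold. The first bound in (5) follows from (i), since $\sum_q\omega^2M_{pq}^2\le\|[H,\rho^\dagger]\|^2$. The second is (ii).

For (6), let $\Pi_0$ project on the $K_0$ basis states counted in (19). Since $\sum_{p\le K}\|\Pi_0|p\rangle\|^2\le K_0$, all but at most $Ke^{-u\eta m/16}$ of these eigenstates satisfy

$$\|\Pi_0|p\rangle\|^2\le e^{-u\eta m/16}.\tag{21}$$

Take such a $p$ and put $\delta=u/4$. The basis states in the range of $\Pi_0$ contribute at most $e^{-u\eta m/16}$ to $\sum_qS_d^{(pq)}$. For any other $i$, estimate (iv) gives

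$$E_{i'}\ge E_i-1\ge E^{(p)}+um/2-2\sqrt m-1 .$$

Hence $\omega\le\delta m$ implies $E^{(q)}\le E_{i'}-um/5$. By (iii), the sum of $|C_{i'}^{(q)}|^2$ over these $q$ is at most $e^{-cm}$. Summing over $i$ with the weights $|C_i^{(p)}|^2$ proves (6).

For (7), divide the indices $q$ according to whether $\bar E^{(q)}-\bar E^{(p)}\le\delta m/2$. This division is not random. By (iv), the first class has $\omega\le\delta m$ and the second has $\omega\ge\delta m/3$. Bound the minimum by $\mathbb ES_d^{(pq)}$ in the first class and by $\mathbb EM_{pq}^2$ in the second. Then apply (6), and (ii) with $\delta/3$. By (4), exceptional states and exceptional realizations contribute at most twice their exponentially small weight. Decreasing $c$ completes the proof of Result 1.

## 6 Height of the correlation resonance

Let $P_W$ be the spectral projector of $H$ on an interval $W$, and define

$$D_1(W)=\mathbb E\sum_i\langle i|P_W|i\rangle,\qquad D_2(W)=\mathbb E{\sum_i}'\langle i|P_W|i\rangle\langle i'|P_W|i'\rangle .$$

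The first is the mean number of levels in $W$. The second is the denominator of (9).

We begin by showing that the numerator of (9) is governed by $D_1$. If $W^-$ is the central half of $W$, then

$$cD_1(W^-)-1\le\mathbb E\sum_{p,q\in W}M_{pq}^2\le D_1(W).\tag{22}$$

The upper bound follows from (4). For the lower bound, take a realization in which (i) holds, and let it have $N^-$ levels in $W^-$. By the sum rule following (4), some orbitals $\gamma_1\neq\gamma_2$ satisfy

$$\sum_{p\in W^-}\langle p|\hat n_{\gamma_1}(1-\hat n_{\gamma_2})|p\rangle\ge\nu(1-\nu)N^- .$$

Let the unitary $U$ permute at most four orbitals, sending $\gamma_1,\gamma_2$ to $\alpha,\beta$. The left side then equals $\sum_{p\in W^-}\|\rho^\dagger U|p\rangle\|^2$. By (i), the components of $U|p\rangle$ and $\rho^\dagger U|p\rangle$ outside $W$ have norm $O(m^{-3/4})$. Thus

$$\|P_W\rho^\dagger P_WU|p\rangle\|\ge\|\rho^\dagger U|p\rangle\|-O(m^{-3/4}).$$

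The vectors $U|p\rangle$ are orthonormal, so the squared Hilbert–Schmidt norm of $P_W\rho^\dagger P_W$ is at least $cN^-$. This squared norm is $\sum_{p,q\in W}M_{pq}^2$. Realizations violating (i) contribute at most $2^me^{-m}<1$ to $D_1(W^-)$, which proves (22).

The two quantities $D_r$ can be evaluated together. With $f=f^\theta$ and $t_0=\theta/r$, define

$$\mathcal E_r(\theta)=\sum_\gamma\epsilon_\gamma f_\gamma-\phi'(t_0;f),\qquad \mathcal S_r(\theta)=\sum_\gamma h(f_\gamma)+r\phi(t_0;f)-\theta\phi'(t_0;f).\tag{23}$$

Suppose that $0<|\theta|\le\Theta$, and that $|\theta|J$ is below a small constant depending on $\Theta$ and $\nu_0$. We show that if $E=\mathcal E_r(\theta)$, then

$$\ln D_r=\mathcal S_r(\theta)+O(m\theta^4J^4)+o(m)\tag{24}$$

for both $W$ and $W^-$. The constant in the $O$ term depends only on $\Theta$ and $\nu_0$. The term $o(m)$ is uniform as long as $\theta$ stays away from zero. We use (15) with $t=2|\theta|$, $i_1=i$ and, if $r=2$, $i_2=i'$. Note that $\phi_{i'}=\phi_i+O(1)$, and that $\langle\phi_i(z)\rangle_f=\phi(z;f)$.

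*Upper bound.* We have $P_W\le e^{t_0(E-H)+o(m)}$. Therefore

$$D_r\le e^{\theta E+O(m\theta^4J^4)+o(m)}\sum_ie^{-\theta E_i+r\phi_i(t_0)} .$$

Under independent occupation, an $n$-particle state $i$ has probability $\exp[-\sum_\gamma h(f_\gamma)-\theta(E_i-\sum_\gamma\epsilon_\gamma f_\gamma)]$. The sum over $i$ is thus at most

$$e^{\sum_\gamma h(f_\gamma)-\theta\sum_\gamma\epsilon_\gamma f_\gamma}\,\big\langle e^{r\phi_i(t_0)}\big\rangle_f .$$

Changing one occupation number changes $\phi_i(t_0)$ by $O(\theta^2J^2)$. The exponential form of the bounded-difference inequality [14] gives $\ln\langle e^{r\phi_i(t_0)}\rangle_f\le r\phi(t_0;f)+O(m\theta^4J^4)$. Substituting $E=\mathcal E_r(\theta)$ yields the upper bound in (24).

*Lower bound.* By (18), there are at least $\exp[\sum_\gamma h(f_\gamma)-o(m)]$ states for which $E_i$, $\phi_i(t_0)$ and $\phi_i'(t_0)$ are within $O(m^{2/3})$ of their $f$-averages. We may require $\alpha$ to be occupied and $\beta$ empty. This takes at most two particle moves and loses only a polynomial factor in the count.

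Fix one such state, and let $\ell(t)=L(t,\dots,t)$. For real $t$ with $|t-t_0|\le|\theta|/2$, Eq. (15), Cauchy's estimates and Eq. (14) give

$$\ell'(t)=r\phi_i'(t)+O(m|\theta|^3J^4)+O(1),\qquad \phi_i''(t)\ge\Gamma^2e^{-3|\theta|}.$$

Since $|\theta|J$ is small, the variation of $r\phi_i'$ on either side of $t_0$ exceeds the error term. There is therefore a point $t_1$ in this interval with $\ell'(t_1)=r\phi_i'(t_0)$.

Reweight the joint distribution of $x_s=E^{(q_s)}-E_{i_s}$, whose Laplace transform is (13), by $e^{-t_1\sum_sx_s-\ell(t_1)}$. The variances become $O(m)$ by (15), and the means add up to $-r\phi_i'(t_0)$. For $r=2$ the two means differ by $O(1)$. This is because $L$ is within a constant of the function for $i_1=i_2=i$, which is symmetric in $z_1,z_2$, and Cauchy's estimates carry this over to the derivatives.

With probability at least $1/2$ in the new distribution, all the $E^{(q_s)}$ therefore equal $E_i-\phi_i'(t_0)+O(m^{2/3})=E+O(m^{2/3})$ and lie in $W^-$. Undoing the reweighting, the logarithm of the contribution of $i$ to $D_r$ is at least

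$$\ell(t_1)-rt_1\phi_i'(t_0)-o(m)\ \ge\ r\phi_i(t_0)-\theta\phi_i'(t_0)-O(m\theta^4J^4)-o(m).$$

Here we used (15) and the convexity of $\phi_i$. Summing over the selected states completes the proof of (24).

For small $|\theta|J$ we have $\mathcal S_1\ge cm$, so the term $-1$ in (22) is negligible. If $\mathcal E_1(\theta_1)=\mathcal E_2(\theta_2)=E$, with both $\theta_r$ in the range above, we obtain

$$\ln\mathcal R(E)=\mathcal S_1(\theta_1)-\mathcal S_2(\theta_2)+O\big(mJ^4(\theta_1^4+\theta_2^4)\big)+o(m).\tag{25}$$

Both parts of Result 2 follow from this formula. Put $\Omega(\theta)=\sum_\gamma[h(f^\theta_\gamma)-\theta\epsilon_\gamma f^\theta_\gamma]$. Then $\Omega'=-\sum_\gamma\epsilon_\gamma f_\gamma^\theta$, and

$$\mathcal S_r(\theta_r)=\theta_rE+\Omega(\theta_r)+r\phi(\theta_r/r;f^{\theta_r}).$$

In case (a), the assumption on the $\epsilon_\gamma$ gives $cm\le\Omega''\le Cm$. Also $\mathcal E_r=-\Omega'+O(mJ^2)$, so there are solutions $\theta_r=\theta+O(J^2)$. The function $\vartheta E+\Omega(\vartheta)$ is stationary at $\vartheta=\theta$. Replacing $\theta_r$ by $\theta$ in the last formula therefore costs $O(mJ^4)$, and

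$$\ln\mathcal R=\phi(\theta;f)-2\phi(\theta/2;f)+O(mJ^4)+o(m).$$

Equation (10) follows from the identity

$$(e^{-\theta\Delta}-1+\theta\Delta)-2\big(e^{-\theta\Delta/2}-1+\tfrac12\theta\Delta\big)=(1-e^{-\theta\Delta/2})^2 .$$

In case (b), Taylor expansion of (23) at $\theta=0$ gives

$$\mathcal E_r=n\bar\epsilon-(\sigma^2+\Gamma^2/r)\theta+O(m\theta^2+1),$$

$$\mathcal S_r=mh(\nu)-\tfrac12(\sigma^2+\Gamma^2/r)\theta^2+O(m|\theta|^3+1).$$

There are solutions $\theta_r$ of order $|x|$, and

$$\mathcal S_r(\theta_r)=mh(\nu)-\frac{(E-n\bar\epsilon)^2}{2(\sigma^2+\Gamma^2/r)}+O(m|x|^3+1).$$

Subtracting the values for $r=1$ and $r=2$ gives (11).

It remains to prove Result 3. Let $N'=\binom{m-2}{n-1}\ge cN$ be the number of terms in a primed sum. By (4), (i) and $1-e^{-y}\le y$, the numerator of (12) is $N'[1-O(w^{-2})-O(e^{-m})]$. The denominator equals

$${\sum_i}'\int\frac{w\,ds}{\sqrt{2\pi}}\;e^{-w^2s^2/2}\,e^{\mathrm is(\epsilon_\beta-\epsilon_\alpha)}\,Z(\mathrm is,-\mathrm is),$$

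where $Z$ is (13) for the states $i,i'$. For $|s|\le s_0$, with $s_0$ a small constant, Eq. (15) gives

$$Z=\exp\big[-\Gamma^2s^2+O(m|s|^3+s^2)\big],\qquad |Z|\le e^{-\Gamma^2s^2/2}.$$

Rescale $s$ by $(w^2+2\Gamma^2)^{-1/2}$ and use dominated convergence. This part of each integral is $(1+o(1))\,w/\sqrt{w^2+2\Gamma^2}$, uniformly in $i$. For $|s|>s_0$ we have $|Z|\le1$, so the rest is at most $2e^{-w^2s_0^2/2}=o(m^{-1/2})$. This proves (12).

## 7 Conclusions

The correlation term in the transition strength is not a bounded correction to the diagonal one. At fixed filling and coupling, and at any energy density away from the centre, it exceeds the diagonal term near the resonance by a factor exponential in the number of particles. It also cancels the diagonal term to exponential accuracy in the region where the latter has almost all of its weight.

The mechanism is contained in Eqs. (19) and (21). A typical compound state is built from basis states whose energies lie an extensive distance from its own, on the side of the centre of the spectrum. Taken one at a time, these components send the strength to their own energies. Only their interference returns it to the resonance.

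Our results concern the sum $S_d$ as it is defined through the eigenvector components. They do not exclude working formulas which use the exact level spacing and place the maximum at $\omega=\epsilon_\beta-\epsilon_\alpha$. They do show that such formulas cannot be derived, in this limit, from independence of the components.

The statements are asymptotic. Equation (11) indicates that the exponential factor becomes large only many spectral widths from the centre, so it need not be visible in the small matrices of [1]. We have not treated couplings that vanish as $m\to\infty$. At strong coupling and low temperature we have proved that the growth is exponential, but the value of the exponent remains to be found.
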